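\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{question}{Question}
\newtheorem*{thm*}{Theorem}

\title{Lie dimension subgroups in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the lower and upper Lie dimension subgroups of an arbitrary group coincide over every field of positive characteristic. This settles the characteristics two and three, which are excluded from the theorem of Bhandari--Passi and Riley. The proof rests on a property of conjugation that holds in every ring, and it also gives the corresponding result for restricted Lie algebras.
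\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an associative ring with identity, and write $[a,b]=ab-ba$. There are two standard ways to build a descending chain of ideals from this bracket. The \emph{lower Lie power} $R^{[n]}$ is the ideal generated by all left-normed commutators $[a_1,\ldots,a_n]$. For the \emph{upper Lie powers} one passes to an ideal after each bracket: $R^{(1)}=R$, and $R^{(n+1)}$ is the ideal generated by $[R^{(n)},R]$. Thus $R^{[n]}\subseteq R^{(n)}$. When $R$ is a group ring, each chain cuts out a series of normal subgroups.

\begin{defi}
Let $G$ be a group and $K$ a commutative ring. The \emph{lower} and \emph{upper Lie dimension subgroups} of $G$ over $K$ are
\[
D_{[n],K}(G)=G\cap\bigl(1+(KG)^{[n]}\bigr)\quad\text{and}\quad D_{(n),K}(G)=G\cap\bigl(1+(KG)^{(n)}\bigr).
\]
\end{defi}

The lower ones are also called restricted Lie dimension subgroups. The upper ones are well understood when $K$ is a field of characteristic $p>0$. Passi and Sehgal~\cite{PS} proved that, for every group $G$ and every $n\geq 1$,
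\begin{equation}\label{eqn PS}
D_{(n+1),K}(G)=\prod_{mp^j\geq n}\gamma_{m+1}(G)^{p^j}.
\end{equation}

The lower series is harder to handle, and the two chains of ideals can be far apart. For instance, in odd characteristic the exterior algebra $E$ on infinitely many generators $e_i$ has $E^{[3]}=0$, whereas $E^{(n)}\neq0$ for all $n$. Since $E$ is generated by the units $1+e_i$, it is a quotient of the group algebra of a free group. In that group algebra no upper Lie power lies in the third lower Lie power. One may still hope that elements of the group do not see the difference.

\begin{question}
Is $D_{[n],K}(G)=D_{(n),K}(G)$ for every field $K$, every group $G$ and every $n$?
\end{question}

Gupta and Levin~\cite{GL} showed that $\gamma_n(R^\times)\subseteq 1+R^{[n]}$ in any ring, which accounts for the factors with $j=0$ in~\eqref{eqn PS}. Bhandari and Passi~\cite{BP} and Riley~\cite{Riley} gave a positive answer in all characteristics other than two and three. These two primes enter through the inclusion
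\begin{equation}\label{eqn SS}
6\,R^{[m]}R^{[n]}\subseteq R^{[m+n-1]}\qquad\text{($m$ or $n$ odd)}
\end{equation}
of Sharma and Srivastava~\cite{SS}. Deryabina and Krasilnikov~\cite{DK} later replaced the factor $6$ by $3$, but by a result of Krasilnikov~\cite{Kras} the factor $3$ cannot be dropped. Bhandari and Passi also proved, for $p>3$, that the two chains of ideals in a Lie nilpotent group algebra reach zero at the same step, and Gildea~\cite{Gildea} has recently extended this to finite $2$-groups and $3$-groups over finite fields. That statement compares the lengths of the chains rather than their individual terms. To our knowledge the Question has remained open in characteristics two and three.

We answer it in Theorem~\ref{thm main}, with a proof that covers all primes.

\begin{thm*}
Let $K$ be a field of characteristic $p>0$ and let $G$ be any group. For all $n\geq1$,
\[
D_{[n+1],K}(G)=D_{(n+1),K}(G)=\prod_{mp^j\geq n}\gamma_{m+1}(G)^{p^j}.
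\]
\end{thm*}

Together with the known case of characteristic zero, this gives a positive answer over every field. The inclusion that has to be proved is not special to group algebras. We show that
\[
\gamma_{m+1}(R^\times)^{p^{j+e-1}}\subseteq 1+R^{[mp^j+1]}
\]
in every ring with $p^eR=0$ (Proposition~\ref{prop units}). From this we also deduce that the lower and upper Lie dimension subalgebras of a restricted Lie algebra coincide (Theorem~\ref{thm restricted}). We make no claim about equality of the two series of subgroups over $\Z$, or over $\Z/p^e\Z$ with $e>1$.

Our argument avoids multiplying Lie powers together. Instead we let the units act on $R$ by conjugation, and prove that any composite of $n$ operators of the form $x\mapsto u^{-1}xu-x$ sends $R$ into $R^{[n+1]}$. We prove this twice, once up to a power of two and once up to a power of three, and the two statements together leave no denominator. The second proof uses a lemma from~\cite{DK}. The first is independent of~\eqref{eqn SS}, and it is the one that reaches characteristic three. It follows that the ordinary $n$th dimension subgroup becomes central modulo $R^{[n+1]}$, and the rest is commutator collection.

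After some preliminaries in \S\ref{sec setup}, the two estimates for conjugation are proved in \S\ref{sec two} and \S\ref{sec three}. We combine them in \S\ref{sec powers} and apply them to powers of commutators. The theorems on restricted Lie algebras and on groups follow in \S\ref{sec main}.

\subsection*{Notation}
Rings are associative with identity, and $R^\times$ is the unit group of $R$. Square brackets denote ring commutators and round brackets group commutators, with $(g,h)=g^{-1}h^{-1}gh$. Longer commutators of both kinds are left-normed. We write $\gamma_n(G)$ for the lower central series of a group $G$, starting with $\gamma_1(G)=G$, and $G^q$ for the subgroup generated by all $q$th powers. The letter $p$ denotes a prime, and $m,n,e\geq1$ and $j\geq0$ are integers.

\section{Setup}\label{sec setup}

Fix a ring $R$. Put $L_1=R$, and let $L_{n+1}$ be the additive subgroup generated by $[L_n,R]$. Then $L_{n+1}\subseteq L_n$, and the Jacobi identity gives $[L_m,L_n]\subseteq L_{m+n}$. Each $L_n$ is invariant under all automorphisms of $R$, in particular under conjugation by units. The ideal generated by $L_n$ is $R^{[n]}$. Since $ay=ya-[y,a]$, this ideal is additively generated by the products $ya$ with $y\in L_n$ and $a\in R$.

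Besides the rule $[ab,c]=a[b,c]+[a,c]b$, we use the identities
\begin{gather}
[ab,c]+[bc,a]+[ca,b]=0,\label{eqn cyclic}\\
[x,ab,c]=[x,a][b,c]+[a,c][x,b]+[x,a,c]\,b+a\,[x,b,c].\label{eqn expand}
\end{gather}
The first is checked by expanding. For the second, take the commutator of $[x,ab]=[x,a]b+a[x,b]$ with $c$.

\begin{defi}
\begin{enumerate}
\item For $u\in R^\times$ define an additive map $\delta_u\colon R\to R$ by
\[
\delta_u(x)=u^{-1}xu-x=u^{-1}[x,u].
\]
\item For $n\geq1$ define an additive subgroup of $R$ by
\[
\Lambda_n=\{x\in R^{[n]}\mid [x,R]\subseteq L_{n+1}\}.
\]
\item For $x\in R$ let $J(x)$ be the ideal generated by all $[x,a,b]$ with $a,b\in R$.
\end{enumerate}
\end{defi}

Note that $\Lambda_1=R$. The map $\delta_u$ sends $L_n$ into $R^{[n+1]}$, but this observation cannot be iterated, because $[R^{[n]},R]$ need not lie in $R^{[n+1]}$. The groups $\Lambda_n$, which lie between $L_n$ and $R^{[n]}$, will allow us to apply the maps $\delta_u$ one at a time. The ideals $J(x)$ will allow us to apply them two at a time.

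\section{Conjugation up to powers of two}\label{sec two}

The next lemma is a skew-symmetry statement of the kind used to study the lower central series of free algebras, as in~\cite{FS,BJ}. It holds modulo the additive group $L_{n+2}$, and not merely modulo the ideal $R^{[n+2]}$.

\begin{lemma}\label{lemma skew}
Let $x\in\Lambda_n$, and put
\[
\alpha(a,b,c)=\bigl[a\,[x,b],\,c\bigr]\qquad\text{for }a,b,c\in R.
\]
Modulo $L_{n+2}$, interchanging any two arguments of $\alpha$ changes its sign.
\end{lemma}

\begin{proof}
All congruences are modulo $L_{n+2}$. Write $\partial(b)=[x,b]$. Then $\partial$ is a derivation of $R$ with image in $L_{n+1}$. In particular $\partial(b)a-a\partial(b)\in L_{n+2}$, so
\begin{equation}\label{eqn swap}
[\partial(b)a,c]\equiv\alpha(a,b,c).
\end{equation}
Since $\partial(ab)\in L_{n+1}$, this gives
\[
0\equiv[\partial(ab),c]=[a\partial(b),c]+[\partial(a)b,c]\equiv\alpha(a,b,c)+\alpha(b,a,c).
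\]
Next, \eqref{eqn cyclic} applied to $a$, $\partial(b)$ and $c$ reads
\[
[a\partial(b),c]+[\partial(b)c,a]+[ca,\partial(b)]=0.
\]
The last term lies in $L_{n+2}$, so $\alpha(a,b,c)+\alpha(c,b,a)\equiv0$ by~\eqref{eqn swap}. The two transpositions we have considered generate the symmetric group on three letters.
\end{proof}

\begin{prop}\label{prop two}
We have $2\delta_u(\Lambda_n)\subseteq\Lambda_{n+1}$ for all $u\in R^\times$. Consequently
\[
2^n\,\delta_{u_n}\cdots\delta_{u_1}(R)\subseteq R^{[n+1]}\qquad\text{for all }u_1,\ldots,u_n\in R^\times.
\]
\end{prop}

\begin{proof}
Let $x\in\Lambda_n$. As $[x,u]\in L_{n+1}$, the element $\delta_u(x)=u^{-1}[x,u]$ lies in $R^{[n+1]}$. It remains to show that $2[\delta_u(x),r]\in L_{n+2}$ for every $r\in R$. Lemma~\ref{lemma skew} allows us to permute the arguments of $\alpha$ cyclically, so
\begin{equation}\label{eqn rotate}
[\delta_u(x),r]=\alpha(u^{-1},u,r)\equiv\alpha(r,u^{-1},u)\pmod{L_{n+2}}.
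\end{equation}
Put $s=u^{-1}ru^{-1}$. From $[x,u^{-1}]=-u^{-1}[x,u]u^{-1}$ we get
\[
r\,[x,u^{-1}]=-u\,\bigl(s\,[x,u]\bigr)\,u^{-1}.
\]
Taking the commutator with $u$ gives the equality
\[
\alpha(r,u^{-1},u)=-u\,\alpha(s,u,u)\,u^{-1}.
\]
Two arguments on the right agree, so $2\alpha(s,u,u)\in L_{n+2}$ by Lemma~\ref{lemma skew}. Since $L_{n+2}$ is invariant under conjugation, $2\alpha(r,u^{-1},u)\in L_{n+2}$. Together with~\eqref{eqn rotate} this proves the first assertion. The second follows by induction, starting from $\Lambda_1=R$.
\end{proof}

\section{Conjugation up to powers of three}\label{sec three}

\begin{lemma}\label{lemma J}
Let $x\in R$.
\begin{enumerate}
\item\label{point sym} For all $a,b,c\in R$ we have $[x,a][c,b]+[x,b][c,a]\in J(x)$.
\item\label{point double} For all $u,v\in R^\times$ we have $\delta_v\delta_u(x)\in J(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $R/J(x)$, where all elements $[x,a]$ are central.
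\begin{enumerate}
\item Identity~\eqref{eqn expand} becomes $[x,a][b,c]+[x,b][a,c]=0$. Now change the sign.
\item Taking $a=v$ and $b=c=u$ in~\eqref{point sym} gives $[x,u][u,v]=0$. Since $[u^{-1},v]=-u^{-1}[u,v]u^{-1}$, we obtain
\[
v\,\delta_v\delta_u(x)=\bigl[u^{-1}[x,u],v\bigr]=[u^{-1},v][x,u]=-u^{-1}[x,u][u,v]u^{-1}=0.\qedhere
\]
\end{enumerate}
\end{proof}

The following lemma is due to Deryabina and Krasilnikov. We include a proof for the reader's convenience.

\begin{lemma}[{see \cite[Lemma 2.4]{DK}}]\label{lemma DK}
If $x\in R^{[n]}$, then $3J(x)\subseteq R^{[n+2]}$.
\end{lemma}

\begin{proof}
If $y\in L_n$, then $J(y)\subseteq R^{[n+2]}$ by definition. This settles the case $n=1$, so let $n\geq2$. All congruences below are modulo $R^{[n+2]}$.

Fix $w\in L_{n-1}$ and put $\tau(a,b,c,d)=[w,a][b,c,d]$. We first show that $3\tau\equiv0$. Substitute $w$ for $x$ in~\eqref{eqn expand} and take the commutator with $d$. After discarding the terms with a factor in $L_{n+2}$, we are left with
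\begin{align*}
0\equiv{}&[w,a][b,c,d]+[a,c,d][w,b]\\
&+[w,a,d][b,c]+[w,a,c][b,d]\\
&+[a,c][w,b,d]+[a,d][w,b,c].
\end{align*}
In each of these six products the two factors commute modulo $L_{n+3}$, so we may reorder them. The second and third lines are then congruent to zero, by Lemma~\ref{lemma J}\,\eqref{point sym} applied to the elements $[w,a]$ and $[w,b]$ of $L_n$. Hence $\tau(a,b,c,d)\equiv-\tau(b,a,c,d)$. Clearly also $\tau(a,b,c,d)=-\tau(a,c,b,d)$. So $\tau$ is invariant, modulo $R^{[n+2]}$, under cyclic permutations of its first three arguments.

Now fix $a_1,\ldots,a_4\in R$. For an even permutation $\sigma$, the class of $\tau(a_{\sigma(1)},\ldots,a_{\sigma(4)})$ in $R/R^{[n+2]}$ depends only on $\sigma(4)$. Denote it by $t_{\sigma(4)}$. The Jacobi identity in the last three arguments gives
\[
t_{\sigma(2)}+t_{\sigma(3)}+t_{\sigma(4)}=0.
\]
As $\sigma(1)$ can take any value, any three of $t_1,\ldots,t_4$ have sum zero. These four classes are therefore equal and are annihilated by $3$. Thus $3\tau\equiv0$, which shows that
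\begin{equation}\label{eqn three}
3y\,[a,b,c]\equiv0\qquad\text{for all }y\in L_n\text{ and }a,b,c\in R.
\end{equation}

Finally, for $y\in L_n$ we have
\[
[ya,b,c]=y\,[a,b,c]+\bigl([y,b][a,c]+[y,c][a,b]\bigr)+[y,b,c]\,a\equiv y\,[a,b,c],
\]
again by Lemma~\ref{lemma J}\,\eqref{point sym}. Since $x$ is a sum of elements of the form $ya$, \eqref{eqn three} gives $3[x,b,c]\equiv0$ for all $b,c\in R$.
\end{proof}

\begin{prop}\label{prop three}
For all $u_1,\ldots,u_n\in R^\times$ we have
\[
3^n\,\delta_{u_n}\cdots\delta_{u_1}(R)\subseteq R^{[n+1]}.
\]
\end{prop}

\begin{proof}
Lemma~\ref{lemma J}\,\eqref{point double} and Lemma~\ref{lemma DK} show that $3\delta_v\delta_u(R^{[m]})\subseteq R^{[m+2]}$ for all $m\geq1$ and all units $u,v$. Apply this repeatedly, starting from $R=R^{[1]}$ if $n$ is even and from $\delta_{u_1}(R)\subseteq R^{[2]}$ if $n$ is odd.
\end{proof}

\section{Powers of commutators}\label{sec powers}

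\begin{thm}\label{thm conj}
For every ring $R$ and all $u_1,\ldots,u_n\in R^\times$,
\[
\delta_{u_n}\cdots\delta_{u_1}(R)\subseteq R^{[n+1]}.
\]
\end{thm}

\begin{proof}
By Propositions~\ref{prop two} and~\ref{prop three}, the image of the left hand side in $R/R^{[n+1]}$ is annihilated by the coprime integers $2^n$ and $3^n$.
\end{proof}

For a group $G$ and a commutative ring $K$, let $\Delta$ be the augmentation ideal of $KG$, and let
\[
D_{n,K}(G)=G\cap(1+\Delta^n)
\]
be the ordinary dimension subgroup. Recall that it is normal in $G$ and contains $\gamma_n(G)$.

\begin{prop}\label{prop central}
Let $R$ be an algebra over a commutative ring $K$, and let $G$ be a subgroup of $R^\times$. Then every element of $D_{n,K}(G)$ is central modulo $R^{[n+1]}$. In particular
\[
\bigl(D_{n,K}(G),G\bigr)\subseteq1+R^{[n+1]}.
\]
\end{prop}

\begin{proof}
Make $R$ a right $KG$-module by setting $x\ast g=g^{-1}xg$. Then $g-1$ acts as $\delta_g$. The ideal $\Delta^n$ is spanned over $K$ by the products $(g_1-1)\cdots(g_n-1)$ with $g_i\in G$, so Theorem~\ref{thm conj} gives $R\ast\Delta^n\subseteq R^{[n+1]}$. For $g\in D_{n,K}(G)$ this says that $g^{-1}xg-x\in R^{[n+1]}$ for all $x\in R$.
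\end{proof}

In particular we recover the theorem of Gupta and Levin quoted in the introduction. To go further we need to know which powers lie in $(D_{n,K}(G),G)$. This is a standard collection argument; for the relation between this subgroup and the upper Lie dimension subgroups over a field, compare Shalev~\cite{Shalev}.

We use the Hall--Petresco formula \cite[III.9.4]{Huppert}: for elements $x,y$ of a group and $q\geq1$, there are $c_i\in\gamma_i(\langle x,y\rangle)$ such that
\begin{equation}\label{eqn HP}
x^qy^q=(xy)^q\,c_2^{\binom q2}c_3^{\binom q3}\cdots c_q^{\binom qq}.
\end{equation}
We also use that $\binom{p^s}{i}$ has $p$-adic valuation $s-v_p(i)$ for $1\leq i\leq p^s$.

\begin{lemma}\label{lemma collection}
Let $G$ be a group and $K$ a commutative ring with $p^eK=0$. If $mp^j\geq n$, then
\[
\gamma_{m+1}(G)^{p^{j+e-1}}\leq\bigl(D_{n,K}(G),G\bigr).
\]
\end{lemma}

\begin{proof}
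Fix $n$, let $H=G/(D_{n,K}(G),G)$, and write $H_i=\gamma_i(H)$. We prove by downward induction on $m$ that $H_{m+1}^{p^{j+e-1}}=1$ for all $j$ with $mp^j\geq n$. The image of $D_{n,K}(G)$ is central in $H$, so $H_{n+1}=1$ and the claim holds for $m\geq n$. Now let $m<n$ and $mp^j\geq n$, assume the claim for all larger values of $m$, and put $q=p^{j+e-1}$.

We first show that
\begin{equation}\label{eqn additive}
(xy)^q=x^qy^q\qquad\text{for all }x\in H_m,\ y\in H_{m+1}.
\end{equation}
The derived subgroup of $\langle x,y\rangle$ is normally generated by $(x,y)\in H_{2m+1}$. Since $\langle x,y\rangle\leq H_m$, it follows that $\gamma_i(\langle x,y\rangle)\leq H_{im+1}$ for all $i\geq2$. Consider the factor $c_i^{\binom qi}$ of~\eqref{eqn HP}, and let $r=v_p(i)$. If $r\geq j$, then $im\geq n$, so $c_i=1$. If $r<j$, then $im\,p^{j-r}\geq n$ and $\binom qi$ is divisible by $p^{(j-r)+e-1}$. As $im>m$, the induction hypothesis shows that the factor is trivial in this case too. This proves~\eqref{eqn additive}.

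Next let $g\in\gamma_m(G)$, so that $g-1\in\Delta^m$. The coefficient $\binom qi$ is divisible by $p^e$ for $0<i<p^j$. Hence, in $KG$,
\[
g^q-1=\sum_{i=p^j}^q\binom qi(g-1)^i\in\Delta^{mp^j}\subseteq\Delta^n.
\]
So $x^q$ is central in $H$ for every $x\in H_m$. For any $h\in H$, equation~\eqref{eqn additive} now gives
\[
x^q=(h^{-1}xh)^q=\bigl(x\,(x,h)\bigr)^q=x^q\,(x,h)^q,
\]
and therefore $(x,h)^q=1$. The elements $(x,h)$ generate $H_{m+1}$, and the $q$th power map is an endomorphism of $H_{m+1}$ by~\eqref{eqn additive}. Thus $H_{m+1}^q=1$.
\end{proof}

\begin{prop}\label{prop units}
Let $R$ be a ring.
\begin{enumerate}
\item\label{point group} If $p^eR=0$, then $\gamma_{m+1}(R^\times)^{p^{j+e-1}}\subseteq1+R^{[mp^j+1]}$.
\item\label{point lie} If $pR=0$, then $y^{p^j}\in R^{[mp^j+1]}$ for every $y\in L_{m+1}$.
\end{enumerate}
\end{prop}

\begin{proof}
\begin{enumerate}
\item Apply Lemma~\ref{lemma collection} and Proposition~\ref{prop central} with $K=\Z/p^e\Z$, $G=R^\times$ and $n=mp^j$.
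\item Put $q=p^j$ and $S=R[t]/(t^{q(m+1)+1})$, where $t$ is a central variable. For every $n$, all coefficients of an element of $S^{[n]}$ lie in $R^{[n]}$. Write $y=\sum_i[a_{i0},\ldots,a_{im}]$, and form the product of group commutators
\[
g=\prod_i\,(1+ta_{i0},\ldots,1+ta_{im})\in\gamma_{m+1}(S^\times).
\]
The identity $(u,v)=1+u^{-1}v^{-1}[u,v]$ shows that $g\equiv1+t^{m+1}y$ modulo $t^{m+2}S$. Since $pS=0$, we get
\[
g^q-1=(g-1)^q=t^{q(m+1)}y^q.
\]
This element lies in $S^{[mq+1]}$ by~\eqref{point group}, so $y^q\in R^{[mq+1]}$.\qedhere
\end{enumerate}
\end{proof}

\section{Lie dimension subalgebras and subgroups}\label{sec main}

We can now compare the lower and upper series. We begin with a restricted Lie algebra $\g$, which we regard as a subspace of its restricted enveloping algebra $u(\g)$.

\begin{thm}\label{thm restricted}
Let $\g$ be a restricted Lie algebra over a field of characteristic $p>0$. For all $n\geq1$,
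\[
\g\cap u(\g)^{[n+1]}=\g\cap u(\g)^{(n+1)}.
\]
\end{thm}

\begin{proof}
The left hand side is a restricted ideal of $\g$ contained in the right hand side. Riley and Shalev~\cite{RS} showed that the right hand side is generated, as a restricted subalgebra, by the elements $y^{[p]^j}$, where $mp^j\geq n$ and $y$ lies in the $(m+1)$st term of the lower central series of $\g$. In $u(\g)$ we have $y^{[p]^j}=y^{p^j}$, and this lies in $u(\g)^{[n+1]}$ by Proposition~\ref{prop units}\,\eqref{point lie}.
\end{proof}

\begin{thm}\label{thm main}
Let $K$ be a field of characteristic $p>0$ and let $G$ be any group. For all $n\geq1$,
\[
D_{[n+1],K}(G)=D_{(n+1),K}(G)=\bigl(D_{n,K}(G),G\bigr)=\prod_{mp^j\geq n}\gamma_{m+1}(G)^{p^j}.
\]
\end{thm}

\begin{proof}
There is a chain of inclusions
\[
\prod_{mp^j\geq n}\gamma_{m+1}(G)^{p^j}\leq\bigl(D_{n,K}(G),G\bigr)\leq D_{[n+1],K}(G)\leq D_{(n+1),K}(G).
\]
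The first is Lemma~\ref{lemma collection} with $e=1$. The second is Proposition~\ref{prop central} with $R=KG$. The third holds because $(KG)^{[n+1]}\subseteq(KG)^{(n+1)}$. By the formula~\eqref{eqn PS} of Passi and Sehgal the two ends of the chain agree, so all four subgroups are equal.
\end{proof}

\end{document}
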